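\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\w}{\omega}
\newcommand{\J}{\mathbb J}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
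\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}

\title{Large $\gamma$-spaces without Cohen reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E35, 54D20, 54A35. Secondary: 03E17, 05D10.}
\keywords{$\gamma$-space, Rothberger space, Hurewicz space, universally meager set, Miller forcing, Jensen forcing, Sacks property, $P$-point.}

\begin{document}

\begin{abstract}
We prove that the inequality $\fu<\fg$ is consistent with the existence of a set of reals of size $\w_2=\fc$ all of whose Borel images are $\gamma$-spaces. Such a set is Rothberger, Hurewicz, totally imperfect and universally meager. The model comes from a countable support iteration of proper posets of size $\w_1$ which preserves a $P$-point, and thus adds no Cohen reals. This answers two questions of Haberl, Szewczak and Zdomskyy. The same method gives null-additive $\gamma$-spaces of arbitrarily large size in extensions with the Sacks property. We also show that the Miller model contains a totally imperfect Hurewicz space which is not Rothberger.
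\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
A set $X\sub 2^\w$ is a \emph{$\gamma$-space}~\cite{GN} if the following holds. Whenever $\cV$ is a countable family of open sets and each finite subset of $X$ lies in a member of $\cV$, there are $B_n\in\cV$, $n\in\w$, such that each point of $X$ belongs to all but finitely many $B_n$. If this holds for countable families of Borel sets, we call $X$ a \emph{Borel-cover $\gamma$-space}.
\end{defn}

All spaces considered here are subspaces of $2^\w$. Every Borel image of a Borel-cover $\gamma$-space is a $\gamma$-space. Every $\gamma$-space is Rothberger and Hurewicz~\cite{GN,JMSS}. Hence it has strong measure zero, is totally imperfect, and is universally meager~\cite[Proposition~2.3]{Zak}. For cardinal characteristics of the continuum we follow~\cite{Bla10}.

Galvin and Miller~\cite{GM} constructed a $\gamma$-space of size $\fc$ from Martin's Axiom. In the familiar models without Cohen reals the situation is different. In the Sacks model every set of size $\fc=\w_2$ maps continuously onto the unit interval~\cite{Mil83}. There are no strong measure zero sets of size $\w_2$ after the strongly $\w^\w$-bounding iterations of~\cite[Corollary~3.6]{GJS}, and no strongly meager sets of that size in the Laver and Miller models~\cite{BS03}. Goldstern, Judah and Shelah~\cite{GJS} did obtain a strong measure zero set of size $\w_2$ without adding Cohen reals. However, Haberl, Szewczak and Zdomskyy~\cite{HSZ} proved that in that model, and also in the Miller model, the size of universally meager sets, of totally imperfect Hurewicz spaces and of Rothberger spaces is bounded by $\w_1$. Their proof combines a property of the iterands, called $(\dagger)$, with the inequality $\fu<\fg$. They asked whether either of the two main features of these models is enough for such a bound.

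\begin{prob}[{\cite[Problem~6.3]{HSZ}}]\label{prb:ug}
Does $\fu<\fg$ imply that there is no universally meager set, or no totally imperfect Hurewicz space, of size greater than $\w_1$?
\end{prob}

\begin{prob}[{\cite[Problem~6.4]{HSZ}}]\label{prb:cohen}
Is there, over a model of GCH, a countable support iteration of length $\w_2$ of proper posets of size $\w_1$ which adds no Cohen reals and produces a Rothberger space of size $\w_2$?
\end{prob}

Our main result answers Problem~\ref{prb:ug} negatively and Problem~\ref{prb:cohen} positively. Its assumptions hold in the constructible universe.

\begin{thm}\label{thm:main}
Assume GCH and $\diamondsuit^*$. There is a countable support iteration of length $\w_2$ of proper posets of size $\w_1$ which forces the following.
\begin{enumerate}
\item There is a Borel-cover $\gamma$-space of size $\w_2=\fc$.
\item Some ground model $P$-point generates an ultrafilter. In particular, no real is Cohen, random or dominating over the ground model.
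\item $\fu=\w_1<\w_2=\fg$.
\end{enumerate}
\end{thm}

Together with the results of~\cite{HSZ} on the Miller model, this gives the following.

\begin{cor}
For each of the following classes, the existence of a member of size $\fc$ is independent of $\mathrm{ZFC}+\fu<\fg$: $\gamma$-spaces, Rothberger spaces, totally imperfect Hurewicz spaces, universally meager sets.
\end{cor}

A poset has the \emph{Sacks property} if for every $f\in\w^\w$ in the extension there is a ground model sequence of sets $S_n$ with $|S_n|\le 2^n$ and $f(n)\in S_n$ for all $n$. The bound $2^n$ may be replaced by any fixed positive function tending to infinity. This is far stronger than adding no Cohen reals, but it puts no bound on the size of small sets either. Recall that $X$ is \emph{null-additive} if $X+N$ is null for every null set $N\sub2^\w$. Such sets are strongly meager.

\begin{thm}\label{thm:sacks}
Assume GCH and $\diamondsuit^*$, and let $\lambda=\lambda^\w\geq\w_2$. There is a proper, cardinal preserving poset with the Sacks property which forces that there is a null-additive Borel-cover $\gamma$-space of size $\lambda=\fc$. For $\lambda=\w_2$ this can be done by a countable support iteration of ccc posets of size $\w_1$.
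\end{thm}

The proof of Theorem~\ref{thm:main} has three parts.
\begin{itemize}
\item We build in the ground model a poset $\J$ of perfect sets, arranged in $\w_1$ countable levels. Every level covers all $\J$-generic reals, including those added at arbitrarily late stages.
\item We iterate the fixed poset $\J$ together with posets satisfying $(\dagger)$. Many levels remain generic over countable submodels of the extension, once at most one point is removed from each of their perfect sets. This makes the set of the added $\J$-generic reals a Borel-cover $\gamma$-space.
\item If the other iterands are the Miller forcing, we show that a $P$-point survives. The difficulty is that functions from the extension have to be made homogeneous on perfect sets from the ground model. We prove this for all finite powers of $\J$ at once, using the Halpern--L\"auchli theorem.
\end{itemize}

The poset $\J$ is a variant of Jensen's forcing~\cite{Jen}. Iterations of such forcings go back to Abraham~\cite{Abr}, and their products were studied by Kanovei and Lyubetsky~\cite{KL}. The idea of obtaining a $\gamma$-space from $\w_1$ countable levels of perfect sets is due to Todor\v{c}evi\'c, see~\cite{GM}. Repov\v{s} and Zdomskyy~\cite{RZ} introduced $(\dagger)$ in order to preserve ground model $\gamma$-spaces. Section~\ref{sec:ug} builds on the arguments for preservation of $P$-points due to Miller~\cite{Mil84} and to Blass and Shelah~\cite{BSh}.

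\section{Generic families of perfect sets}

We use only separative posets, and $\theta$ is a sufficiently large regular cardinal. Perfect sets are nonempty subsets of $2^\w$. Closed sets are identified with their codes and reinterpreted in extensions. A \emph{portion} of a perfect set is a nonempty relatively clopen subset of it.

Let $\J$ be a family of perfect sets which contains $2^\w$ and is closed under taking portions, ordered by inclusion. If $P\in\J$ and $Q$ is closed, then either $P\sub Q$ or some portion of $P$ misses $Q$. Hence $\J$ is separative, and a generic filter equals $\{P\in\J:x\in P\}$, where $x$ is the unique point in its intersection. We call $x$ a \emph{$\J$-generic real}. Also, if $P$ is covered by finitely many closed sets, then one of them contains a portion of $P$.

\begin{defn}
Let $k\geq1$. A \emph{$k$-grid} is a sequence $D=\la D_i:i<k\ra$ whose \emph{rows} $D_i$ are nonempty finite sequences of members of $\J$. A \emph{cell} of $D$ is any $r\in\J^k$ such that $r_i$ is an entry of $D_i$ for all $i<k$. Put
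\[
[D]:=\prod_{i<k}\bigcup\mathrm{rng}(D_i)\sub(2^\w)^k.
\]
Elements of $\J^k$ are regarded as grids with one cell, and $D$ is \emph{below} $r\in\J^k$ if $[D]\sub[r]$. A \emph{refinement} of $D$ is obtained by replacing each entry with a subset of it which belongs to $\J$; no entries are added or removed. A set of $k$-grids is \emph{dense} (\emph{below $r$}) if it contains a refinement of every $k$-grid (below $r$).
\end{defn}

Every grid has a refinement with pairwise disjoint entries. If $\cO\sub\J^k$ is open and dense, then every $k$-grid has a refinement with all cells in $\cO$: treat the cells one after another.

Next, suppose that we are given a $\sub^*$-decreasing transfinite sequence of infinite sets $A_\mu\sub\w$. Let $\cB$ consist of all sets $A_\mu\sm m$, where $m\in\w$. In any model, $\cU$ denotes the filter generated there by $\cB$. A \emph{Mathias condition} is a pair $w=(u,B)$, where $B\in\cB$ and $u\sub\min B$. We write $(u',B')\le(u,B)$ if $u\sub u'$ and $(u'\sm u)\cup B'\sub B$. A set $A\sub\w$ \emph{satisfies} $(u,B)$ if $u\sub A\sub u\cup B$.

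\begin{defn}
A \emph{$k$-pattern} is a pair $(w,D)$ consisting of a Mathias condition and a $k$-grid. We let $(w',D')\le(w,D)$ if $w'\le w$ and $D'$ is a refinement of $D$. A pair $(A,C)$ with $A\sub\w$ and $C\in\J^k$ \emph{realizes} $(w,D)$ if $A$ satisfies $w$ and $[C]\sub[D]$.

Let $N\prec H(\theta)$ be countable with $\J,\cB\in N$. The pair $(A,C)$ is \emph{$N$-generic} if for every dense set $\cE\in N$ of $k$-patterns it realizes a member of $\cE\cap N$.
\end{defn}

If $(A,C)$ realizes a pattern, then it realizes all weaker ones. So it suffices to check genericity for open dense sets. A dense set of grids is treated as the dense set of all patterns whose grid belongs to it.

\begin{lem}\label{lem:local}
Let $(A,C)$ be $N$-generic and realize $(w,r)\in N$, where $r\in\J^k$. Suppose that $\cE\in N$ is \emph{dense below $(w,r)$}, that is, every pattern $(w',D)$ with $w'\le w$ and $D$ below $r$ has an extension in $\cE$. Then $(A,C)$ realizes a member of $\cE\cap N$.
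\end{lem}

\begin{proof}
Every pattern has an extension $(w',D)$ such that each entry of each $D_i$ is contained in $r_i$ or disjoint from it, and either $w'\le w$ or no set satisfies both $w$ and $w'$. If $w'\le w$ and each $D_i$ has an entry contained in $r_i$, extend further, so that deleting the other entries leaves a member of $\cE$. The patterns obtained in this way form a dense set in $N$. Any of them which is realized by $(A,C)$ is of the latter kind, and it remains realized after the deletion.
\end{proof}

By a \emph{$k$-sequence} we mean a sequence $F=\la F(n):n\in\w\ra$ of clopen subsets of $(2^\w)^k$. Put $F^0(n):=F(n)$ and $F^1(n):=(2^\w)^k\sm F(n)$. We say that $r\in\J^k$ is \emph{$j$-homogeneous} for $F$ if $\{n:[r]\sub F^j(n)\}\in\cU$, and \emph{homogeneous} if this holds for some $j<2$. The following statement makes sense in every extension.
\begin{itemize}
\item[$(\star)$] For every $k\geq1$ and every $k$-sequence $F$, the conditions homogeneous for $F$ are dense in $\J^k$.
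\end{itemize}
Taking $F(n)\in\{\emptyset,2^\w\}$, we see that $(\star)$ implies that $\cU$ is an ultrafilter. To get $(\star)$ in the ground model we use a known consequence of the Halpern--L\"auchli theorem.

\begin{fact}[see \cite{Lav}]\label{fact:laver}
Let $F$ be a $k$-sequence, let $P_i$, $i<k$, be perfect sets, and let $A\sub\w$ be infinite. There are perfect sets $Q_i\sub P_i$, an infinite set $A'\sub A$ and $j<2$ such that $\prod_{i<k}Q_i\sub F^j(n)$ for all $n\in A'$.
\end{fact}

For $f\in\w^\w$, a set $P\sub2^\w$ is \emph{$f$-thin} if $|\{x\uhr f(n):x\in P\}|\le n+1$ for all $n$. Every perfect set has an $f$-thin perfect subset.

Until Section~\ref{sec:comments}, the ground model $V$ satisfies GCH and $\diamondsuit^*$. Thus there are countable sets $\cA_\nu\sub\mathcal P(\nu)$, $\nu<\w_1$, such that for every $E\sub\w_1$ we have $E\cap\nu\in\cA_\nu$ for all $\nu$ in a club. Fix also a bijection $e\colon\w_1\to H(\w_1)$. A countable $M\prec H(\theta)$ is \emph{suitable} if it contains $e$, the sequence $\la\cA_\nu:\nu<\w_1\ra$, and the sequences constructed below.

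\begin{prop}\label{prop:J}
There are a $\sub^*$-decreasing sequence $\la A_\nu:\nu<\w_1\ra$ of infinite subsets of $\w$, and countable families $\J_\nu$, $\nu<\w_1$, of perfect sets, each closed under portions, with $2^\w\in\J_0$, such that the following holds for $\J:=\bigcup_{\nu<\w_1}\J_\nu$ and $\J_{<\nu}:=\bigcup_{\mu<\nu}\J_\mu$.
\begin{itemize}
\item[(J1)] If $\mu<\nu$, then each member of $\J_\mu$ contains a member of $\J_\nu$, and each member of $\J_\nu$ is covered by finitely many members of $\J_\mu$.
\item[(J2)] For every $f\in\w^\w$ there are cofinally many $\nu$ such that all members of $\J_\nu$ are $f$-thin.
\item[(J3)] The statement $(\star)$ holds.
\item[(J4)] For a limit $\nu$, the family $\J_\nu$ consists of the portions of countably many pairwise disjoint perfect sets, called the \emph{$\nu$-roots}. Each member of $\J_{<\nu}$ contains infinitely many $\nu$-roots.
\item[(J5)] Call a nonempty finite sequence of pairwise disjoint members of $\J_\nu$ a \emph{$\nu$-box}. If $M$ is suitable and $\nu=M\cap\w_1$, then $(A_\nu,C)$ is $M$-generic for every $\nu$-box $C$.
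\end{itemize}
\end{prop}

\begin{proof}
Let $\la(f_\mu,r_\mu,F_\mu):\mu<\w_1\ra$ list, each cofinally often, all triples consisting of an element of $\w^\w$, a $k$-tuple of perfect sets, and a $k$-sequence, for some $k\geq 1$. Let $\J_0$ consist of the nonempty clopen sets, and let $A_0:=\w$.

\emph{Stage $\mu+1$.} If all coordinates of $r_\mu$ are in $\J_{<\mu+1}$, shrink them to members $P_i$ of $\J_\mu$. Apply Fact~\ref{fact:laver} to $F_\mu$, these sets, and $A_\mu$. This gives sets $Q_i$ and $A_{\mu+1}:=A'$. Otherwise choose no sets $Q_i$, and put $A_{\mu+1}:=A_\mu$. Pick an $f_\mu$-thin perfect subset of each member of $\J_\mu$ and of each $Q_i$. Let $\J_{\mu+1}$ consist of the portions of these subsets. This keeps (J1) and takes care of (J2) and (J3).

\emph{Limit stage $\nu$.} Consider the patterns built from $\J_{<\nu}$ and $\la A_\mu:\mu<\nu\ra$. Let $\cE_0,\cE_1,\dots$ list those sets $e[a]$, $a\in\cA_\nu$, which for some $k$ are open and dense among these $k$-patterns; the list may be finite or empty. Write $\nu=\{\mu_l:l\in\w\}$, and let $\la P_n:n\in\w\ra$ list $\J_{<\nu}$, each member infinitely often.

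At step $m\in\w$ we choose a Mathias condition $w_m=(u_m,B_m)$ and pairwise disjoint sets $P(n,t)\in\J_{<\nu}$ for $n\le m$ and $t\in2^{m-n}$, called the \emph{leaves} of step $m$. Begin with two disjoint portions $P(n,t^\frown0)$, $P(n,t^\frown1)$ of each leaf $P(n,t)$ of the previous step, with $P(m,\emptyset):=P_m$, and with the previous Mathias condition, or $(\emptyset,\w)$ if $m=0$. By finitely many successive shrinkings arrange the following.
\begin{itemize}
\item The leaves are pairwise disjoint and have diameter at most $2^{-m}$. For every $l\le m$, each leaf is contained in a member of $\J_{\mu_l}$.
\item $|u_m|\geq m$ and $B_m\sub A_{\mu_m}$.
\item If $l\le m$, the set $\cE_l$ consists of $k$-patterns, and $D$ is a $k$-grid made of distinct leaves, then $(w_m,D)\in\cE_l$.
\end{itemize}
The first item uses (J1) below $\nu$, and the last one uses the openness of the sets $\cE_l$. Put
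\[
A_\nu:=\bigcup_{m\in\w}u_m\quad\text{and}\quad R_n:=\bigcap_{m\geq n}\ \bigcup_{t\in2^{m-n}}P(n,t).
\]
The sets $R_n\sub P_n$ are perfect and pairwise disjoint, and we declare them to be the $\nu$-roots. Then (J1) and (J4) hold. The set $A_\nu$ satisfies every $w_m$, so $A_\nu\sub^*A_\mu$ for $\mu<\nu$.

To prove (J5), let $C$ be a $\nu$-box of length $k$, and let $\cE\in M$ be an open dense set of $k$-patterns. The model $M$ contains a club witnessing $\diamondsuit^*$ for $e^{-1}[\cE]$, and $\nu$ belongs to this club. By elementarity, $\cE\cap M=\cE_l$ for some $l$. For a large enough $m\geq l$ there are pairwise disjoint sets of leaves of step $m$ which cover $C_0,\dots,C_{k-1}$, respectively. They form a grid $D$ such that $(w_m,D)\in\cE\cap M$ and $(A_\nu,C)$ realizes $(w_m,D)$.
\end{proof}

From now on these objects are fixed. By (J1), each $\J_\nu$ is predense in $\J$. Hence \emph{every real which is $\J$-generic over $V$ belongs to a member of $\J_\nu$, for every $\nu<\w_1$.}

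\section{Property $(\dagger)$ and large $\gamma$-spaces}

Property (J5) cannot hold literally after adding a $\J$-generic real, because a root containing a point of a model is not generic over that model. The next definition describes what does survive. A box \emph{avoids} a set $Y$ if none of its coordinates meets $Y$.

\begin{defn}
Let $W$ be a forcing extension of $V$ with the same $\w_1$, and let $X\in W$ be a set of reals, each $\J$-generic over $V$. Let $N\prec H(\theta)^W$ be countable and contain the sequences from Proposition~\ref{prop:J}, and let $\nu:=N\cap\w_1$. The model $N$ \emph{guards} $X$ if there is a set $Y\sub X\cap N$ such that
\begin{itemize}
\item each $\nu$-root contains at most one point of $Y$, and
\item $(A_\nu,C)$ is $N$-generic for every $\nu$-box $C$ which avoids $Y$.
\end{itemize}
The set $X$ is \emph{guarded in $W$} if every element of $H(\theta)^W$ belongs to a model which guards $X$.
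\end{defn}

\begin{lem}\label{lem:guarded}
Suppose that some set $X$ is guarded in $W$. Then the following holds in $W$.
\begin{enumerate}
\item For all $a\in H(\theta)$ and $r\in\J^k$ there are a model $N$ guarding $X$, with $a,r\in N$, and $C\le r$ in $\J^k$ such that $(A_{N\cap\w_1},C)$ is $N$-generic.
\item The poset $\J$ is ccc.
\item Let $\tau_n$, $n\in\w$, be $\J$-names for natural numbers. There are densely many $C\in\J$ such that, for every $n$, the set $C$ is a disjoint union of finitely many portions deciding $\tau_n$.
\item For every Borel set $B$, the members of $\J$ which are contained in $B$ or disjoint from $B$ are dense in $\J$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a guarding model $N$ containing $a$ and $r$, with $\nu$ and $Y$ as above. Since $\J\cap N=\J_{<\nu}$, we can pick distinct $\nu$-roots inside the sets $r_i$, and then portions of them which miss $Y$.

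(2) Let $N$ be a guarding model which contains a given maximal antichain $\mathcal I$. Every member of $\J_\nu$ which misses $Y$ is covered by finitely many members of $\mathcal I\cap N$. Such members of $\J_\nu$ form a predense set, by (J1) and because each root contains at most one point of $Y$. So $\mathcal I\cap N$ is predense, and $\mathcal I\sub N$.

(3) The $1$-grids with pairwise disjoint entries deciding $\tau_n$ are dense. By (1), below any condition there is $C$ which is covered by such a grid for every $n$. The nonempty traces of its entries on $C$ are the required portions.

(4) The sets $B$ with this property include the clopen sets and are closed under complements. Let $B=\bigcup_nB_n$, where each $B_n$ has the property, and let $P\in\J$. If some $P'\le P$ is contained in some $B_n$, we are done. Otherwise, for every $n$, the conditions disjoint from $B_n$ are dense below $P$. By (1) and Lemma~\ref{lem:local}, there is $C\le P$ which is covered by such conditions for every $n$. Then $C\cap B=\emptyset$.
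\end{proof}

\begin{lem}\label{lem:gamma}
Let $X$ be guarded in $W$. Suppose that for every real $a\in W$ and every $P\in\J$ there is a point of $X\cap P$ which is $\J$-generic over a model between $V[a]$ and $W$. Then $X$ is a Borel-cover $\gamma$-space in $W$.
\end{lem}

\begin{proof}
Let $\cV$ be a countable family of Borel sets such that each finite subset of $X$ lies in a member of $\cV$. For a finite $Z\sub X$ and $k\geq1$, let $\cE(Z,k)$ consist of the $k$-grids $D$ such that a single member of $\cV$ contains $Z$ and all entries of $D$.

We claim that $\cE(Z,k)$ is dense. Let $P_0,\dots,P_m$ be the entries of a grid. Pick $x_i\in X\cap P_i$, each generic over an intermediate model containing codes for all members of $\cV$. Take $B\in\cV$ containing $Z\cup\{x_0,\dots,x_m\}$. By absoluteness, the dense set given for $B$ by Lemma~\ref{lem:guarded}(4) belongs to each of these intermediate models. So $x_i$ lies in some $P_i'\le P_i$ from this dense set. Since $x_i\in B$, we have $P'_i\sub B$. This proves the claim.

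Take a model $N\ni\cV$ which guards $X$, with $\nu$ and $Y$ as in the definition. A perfect set with at most one point removed is a disjoint union of countably many of its portions. Hence there are pairwise disjoint sets $C_0,C_1,\dots\in\J_\nu$ which miss $Y$ and cover all other points of the $\nu$-roots. The roots cover $X$, and thus $X\sub Y\cup\bigcup_nC_n$. Write $Y$ as an increasing union of finite sets $Y_n$. The set $\cE(Y_n,n+1)$ belongs to $N$, and the box $\la C_0,\dots,C_n\ra$ avoids $Y$. So there is $B_n\in\cV$ with $Y_n\cup C_0\cup\dots\cup C_n\sub B_n$. The sets $B_n$ are as required.
\end{proof}

\begin{defn}[\cite{RZ}, see also {\cite[Lemma~2.2]{HSZ}}]
A poset $\IQ$ satisfies $(\dagger)$ if the following holds. Let $N\prec H(\theta)$ be countable with $\IQ\in N$, and let $\varphi_i\colon\IQ\cap N\to\IQ\cap N$, $i\in\w$, satisfy $\varphi_i(p)\le p$ for all $p$. Then every member of $\IQ\cap N$ has an $(N,\IQ)$-generic extension forcing that the generic filter meets the range of every $\varphi_i$.
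\end{defn}

The Miller forcing satisfies $(\dagger)$ by \cite[Lemma~2.5]{RZ}.

A \emph{$\J$-iteration} is a countable support iteration $\la\IP_\alpha,\dot\IQ_\alpha:\alpha<\w_2\ra$, together with a cofinal set $S\sub\w_2$, such that $\dot\IQ_\alpha=\check\J$ for $\alpha\in S$, and for $\alpha\notin S$ the poset $\dot\IQ_\alpha$ is forced to satisfy $(\dagger)$ and to have size at most $\w_1$. We write $G_\alpha$ for a $\IP_\alpha$-generic filter, $\Gamma_\alpha$ for its name, and $x_\beta$ for the $\J$-generic real added at $\beta\in S$. For $\alpha<\delta$ let $\IP_\delta/G_\alpha:=\{p\in\IP_\delta:p\uhr\alpha\in G_\alpha\}$.

Fix a $\J$-iteration and a suitable model $M$ containing it, and let $\nu:=M\cap\w_1$. By (J4), we can divide the $\nu$-roots into classes $\cR_\beta$, $\beta\in M\cap\w_2$, so that each member of $\J_{<\nu}$ contains infinitely many roots from each class. For $\alpha\in M$ with $\alpha\le\w_2$, define in $V[G_\alpha]$
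\[
Y_\alpha:=\Bigl\{x_\beta:\beta\in S\cap M\cap\alpha\text{ and }x_\beta\in\bigcup\cR_\beta\Bigr\}.
\]
Each $\nu$-root contains at most one point of $Y_\alpha$. Call $q\in\IP_\alpha$ \emph{faithful} if it is $(M,\IP_\alpha)$-generic and forces that $(A_\nu,C)$ is $M[\Gamma_\alpha]$-generic for every $\nu$-box $C$ which avoids $Y_\alpha$. By (J5), the trivial condition of $\IP_0$ is faithful.

\begin{lem}\label{lem:iteration}
Let $\alpha\le\delta\le\w_2$ be in $M$. Let $q\in\IP_\alpha$ be faithful, and let $\dot p$ be a $\IP_\alpha$-name such that $q$ forces $\dot p\in M\cap(\IP_\delta/\Gamma_\alpha)$. Then there is a faithful $q'\in\IP_\delta$ with $q'\uhr\alpha=q$ which forces $\dot p\in\Gamma_\delta$.
\end{lem}

\begin{proof}
We use induction on $\delta$, and assume that $\alpha<\delta$.

\emph{Successor step.} Let $\delta=\beta+1$. By the inductive assumption we may suppose that $\alpha=\beta$. Work in $V[G_\beta]$, where $q\in G_\beta$. Put $N:=M[G_\beta]$, and let $p\in\IQ_\beta\cap N$ be the last coordinate of the value of $\dot p$. It suffices to find an $(N,\IQ_\beta)$-generic condition below $p$ which forces the required genericity of boxes.

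Suppose that $\beta\notin S$, so that $Y_{\beta+1}=Y_\beta$. Let $C$ be a $\nu$-box of length $k$ avoiding $Y_\beta$, and let $\dot\cE\in N$ be a name for a dense set of $k$-patterns. For $s\in\IQ_\beta\cap N$, the patterns which some extension of $s$ forces into $\dot\cE$ form a dense set in $N$. So there is $\varphi_{C,\dot\cE}(s)\le s$ in $N$ which forces into $\dot\cE$ a pattern from $N$ realized by $(A_\nu,C)$. Apply $(\dagger)$ to these countably many functions.

Suppose that $\beta\in S$. Choose a root $R\in\cR_\beta$ with $R\sub p$. It misses $Y_\beta$. Hence, for every dense set $\cO\sub\J$ in $N$, it is covered by finitely many members of $\cO\cap N$. So $R$ is an $(N,\J)$-generic condition.

Let $x_\beta\in R$ be generic, let $C$ be a $\nu$-box of length $k$ avoiding $Y_{\beta+1}=Y_\beta\cup\{x_\beta\}$, and let $\dot\cE\in N$ be a $\J$-name for an open dense set of $k$-patterns. Take a portion $R'\ni x_\beta$ of $R$ which misses all coordinates of $C$. Then $C^\frown R'$ is a $\nu$-box avoiding $Y_\beta$. Consider the $(k+1)$-patterns $(w,D^\frown E)$ such that every entry of the last row $E$ forces $(w,D)\in\dot\cE$. They form a set in $N$, and treating the entries of the last row one by one shows that this set is dense. So $(A_\nu,C^\frown R')$ realizes such a pattern from $N$. One of the entries of $E$ contains $x_\beta$. Hence $(w,D)$, which is realized by $(A_\nu,C)$, belongs to the value of $\dot\cE$.

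\emph{Limit step.} Let $\alpha=\alpha_0<\alpha_1<\cdots$ be members of $M\cap\delta$ cofinal in it. List as $\cO_n$, $n\in\w$, the open dense subsets of $\IP_\delta$ in $M$. List as $(C^n,\dot\cE_n)$, $n\in\w$, all pairs consisting of a $\nu$-box and a $\IP_\delta$-name in $M$ for a dense set of patterns of the same dimension. Starting with $q_0:=q$ and $\dot p_0:=\dot p$, we choose faithful conditions $q_n\in\IP_{\alpha_n}$ and $\IP_{\alpha_n}$-names $\dot p_n$ such that $q_{n+1}\uhr\alpha_n=q_n$ and $q_n$ forces $\dot p_n\in M\cap(\IP_\delta/\Gamma_{\alpha_n})$.

Work in $V[G_{\alpha_n}]$, where $q_n\in G_{\alpha_n}$. Take $p'\le p_n$ in $M\cap\cO_n\cap(\IP_\delta/G_{\alpha_n})$. If $C^n$ does not avoid $Y_{\alpha_n}$, put $p_{n+1}:=p'$. Otherwise note that the patterns forced into $\dot\cE_n$ by some extension of $p'$ in $\IP_\delta/G_{\alpha_n}$ form a dense set in $M[G_{\alpha_n}]$. So there is $p_{n+1}\le p'$ in $M\cap(\IP_\delta/G_{\alpha_n})$ which forces into $\dot\cE_n$ a pattern from $M$ realized by $(A_\nu,C^n)$. Let $\dot p_{n+1}$ name this condition. The inductive assumption, applied to $q_n$ and $\dot p_{n+1}\uhr\alpha_{n+1}$, gives $q_{n+1}$.

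As in the proof that properness is preserved \cite[Lemma~31.17]{Jech}, the condition $q':=\bigcup_nq_n$ forces $\dot p_n\in\Gamma_\delta$ for all $n$. So it is $(M,\IP_\delta)$-generic. A box which avoids $Y_\delta$ avoids every $Y_{\alpha_n}$, and hence $q'$ is faithful.
\end{proof}

\begin{thm}\label{thm:iteration}
For every $\J$-iteration and every $\alpha\le\w_2$, the set $\{x_\beta:\beta\in S\cap\alpha\}$ is guarded in $V[G_\alpha]$. All iterands are proper, cardinals are preserved, and in $V[G_{\w_2}]$ the set $\{x_\beta:\beta\in S\}$ is a Borel-cover $\gamma$-space of size $\w_2=\fc$.
\end{thm}

\begin{proof}
Let $p\in\IP_\alpha$, and let $\dot a\in H(\theta)$ be a name. Choose a suitable model $M$ containing them, $\alpha$, and the iteration. By Lemma~\ref{lem:iteration}, there is a faithful condition below $p$. So $\IP_\alpha$ is proper, and this condition forces that $M[\Gamma_\alpha]$ contains $\dot a$ and guards $\{x_\beta:\beta\in S\cap\alpha\}$. This proves the first assertion.

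By Lemma~\ref{lem:guarded}(2), the poset $\J$ is ccc in every $V[G_\alpha]$. Thus we have a countable support iteration of proper posets of size at most $\w_1$. By the standard facts about such iterations, it preserves cardinals, CH holds in $V[G_\alpha]$ for $\alpha<\w_2$, and every real appears in one of these models. The reals $x_\beta$ are distinct, and so $\fc=\w_2$. By a density argument, for every $P\in\J$ there are cofinally many $\beta\in S$ with $x_\beta\in P$. It remains to apply Lemma~\ref{lem:gamma}.
\end{proof}

\section{$\gamma$-spaces in a model of $\fu<\fg$}\label{sec:ug}

In this section we prove Theorem~\ref{thm:main} by showing that $(\star)$ is preserved. We need the following finite form of the Halpern--L\"auchli theorem. By $T(h)$ we denote the $h$th level of a tree $T$.

\begin{fact}[\cite{HL}]\label{fact:HL}
Let $T_i$, $i<k$, be finitely branching rooted trees of height $\w$ without maximal nodes. There is $m\in\w$ such that for every coloring of $\prod_{i<k}T_i(m)$ in two colors there are $h<m$, nodes $t_i\in T_i(h)$ and sets $S_i\sub T_i(m)$ with the following properties: $\prod_{i<k}S_i$ is monochromatic, and every immediate successor of $t_i$ has an extension in $S_i$.
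\end{fact}

\begin{lem}\label{lem:dichotomy}
Let $\Sigma$ be a preordered set. For $\sigma\in\Sigma$ and $j<2$ let $\cG_j(\sigma)$ be a set of $k$-grids. Suppose that
\begin{itemize}
\item[(a)] $\sigma'\le\sigma$ implies $\cG_j(\sigma')\sub\cG_j(\sigma)$;
\item[(b)] for every $\sigma$, every $k$-grid has a refinement whose cells can be colored with $0$ and $1$ so that, for $j<2$, each grid all of whose cells are among the cells of color $j$ belongs to $\cG_j(\sigma)$.
\end{itemize}
Then for all $\sigma\in\Sigma$ and $r\in\J^k$ there are $\sigma^*\le\sigma$, $r^*\le r$ and $j<2$ such that $\cG_j(\sigma')$ is dense below $r^*$ for every $\sigma'\le\sigma^*$.
\end{lem}

\begin{proof}
Suppose not. We build a sequence $\sigma=\sigma_0\geq\sigma_1\geq\cdots$ and trees $T_i$, $i<k$, whose nodes are labeled by members of $\J$, decreasing along the branches. The root of $T_i$ has the label $r_i$.

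Suppose that $\sigma_h$ and the levels $T_i(h)$ are defined. Each $t\in\prod_iT_i(h)$ determines, through the labels, a condition $r_t\le r$. Apply the failure of the lemma successively to the finitely many pairs $(r_t,j)$. By (a), we obtain $\sigma_{h+1}\le\sigma_h$ and grids $D(t,j)$ below $r_t$ such that
\begin{equation}\label{eq:bad}
\text{no refinement of }D(t,j)\text{ belongs to }\cG_j(\sigma_{h+1}).
\end{equation}
For all $t$, $j$, $i$ and each entry of the $i$th row of $D(t,j)$, give $t_i$ a new immediate successor labeled by this entry.

Take $m$ from Fact~\ref{fact:HL}. The labels of the levels $T_i(m)$ form a grid. Refine it and color its cells by (b), applied to $\sigma_m$. Fact~\ref{fact:HL} gives $h<m$, a tuple $t\in\prod_iT_i(h)$ and sets $S_i$ whose product has one color $j$. For each entry of the $i$th row of $D(t,j)$, choose a node in $S_i$ extending the corresponding successor of $t_i$. The refined labels of these nodes form a refinement of $D(t,j)$ which belongs to $\cG_j(\sigma_m)\sub\cG_j(\sigma_{h+1})$. This contradicts~\eqref{eq:bad}.
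\end{proof}

\begin{lem}\label{lem:stepJ}
Suppose that some set is guarded in $W$ and that $(\star)$ holds in $W$. Then $(\star)$ holds after forcing with $\J$ over $W$.
\end{lem}

\begin{proof}
Work in $W$. Let $P\in\J$, $r\in\J^k$, and let $\dot F$ be a name for a $k$-sequence. By Lemma~\ref{lem:guarded}(3), there is $C\le P$ which for every $n$ splits into finitely many portions deciding $\dot F(n)$. Hence there is a $(k+1)$-sequence $H$ such that $C$ forces $\dot F(n)=\{y:(\dot x,y)\in H(n)\}$ for all $n$, where $\dot x$ is the generic real. By $(\star)$, some $(C',r')\le(C,r)$ is homogeneous for $H$. Then $C'$ forces that $r'$ is homogeneous for $\dot F$.
\end{proof}

Conditions of the \emph{Miller forcing}~\cite{Mil84} are trees $T\sub\w^{<\w}$ in which every node extends to a splitting node, and every splitting node has infinitely many immediate successors. The \emph{stem} of $T$ is its first splitting node, and $T_t$ consists of the nodes of $T$ comparable with $t$.

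\begin{lem}\label{lem:stepM}
Suppose that some set is guarded in $W$ and that $(\star)$ holds in $W$. Then $(\star)$ holds after forcing with the Miller forcing of $W$.
\end{lem}

\begin{proof}
Work in $W$. Fix a Miller tree $\bar T$, a condition $r\in\J^k$, and a name $\dot F$ for a $k$-sequence. Let $T$ be a Miller tree, $Z\sub(2^\w)^k$ a closed set, and $B\sub\w$. Call $(T,Z,B)$ \emph{$j$-good} if for every finite $v\sub B$ there are infinitely many immediate successors $t$ of the stem of $T$ such that some $T'\le T_t$ forces $Z\sub\dot F^j(n)$ for all $n\in v$. Let $\cG_j(T)$ consist of the $k$-grids $D$ such that $(T',[D],B)$ is $j$-good for some $T'\le T$ and $B\in\cB$. Condition (a) of Lemma~\ref{lem:dichotomy} is clear.

We check (b). Given $T$, let $t_i$, $i\in\w$, be the immediate successors of its stem. For each $i$ choose an extension of $T_{t_i}$ which decides $\dot F(n)$ to be $F_i(n)$ for all $n\le i$. Put $F_i(n):=\emptyset$ for $n>i$. Let
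\[
\cO_j:=\bigl\{s\in\J^k:\exists B\in\cB\ \forall n\in B\ \ \{i:[s]\sub F_i^j(n)\}\in\cU\bigr\}.
\]
These sets are open. Since $\cU$ is a filter, a grid with all cells in $\cO_j$ belongs to $\cG_j(T)$. So it suffices to show that $\cO_0\cup\cO_1$ is dense.

Let $s\in\J^k$. By $(\star)$ and Lemma~\ref{lem:guarded}(1), there is $s'\le s$ such that, for every $n$, the set $[s']$ is covered by finitely many sets $[c]$ with $c$ homogeneous for $\la F_i(n):i\in\w\ra$. The part of $[s']$ covered by the $0$-homogeneous ones and the part covered by the $1$-homogeneous ones are closed and disjoint. Hence there is a clopen set $H(n)$ with
\[
\{i:F_i(n)\cap[s']=H(n)\cap[s']\}\in\cU.
\]
By $(\star)$, some $s''\le s'$ is homogeneous for $H$. Then $s''\in\cO_0\cup\cO_1$, and (b) follows.

Take $T^*\le\bar T$, $r^*\le r$ and $j$ from Lemma~\ref{lem:dichotomy}. In particular, there are $T^\emptyset\le T^*$, $r_0\le r^*$ and $B_0\in\cB$ such that $(T^\emptyset,[r_0],B_0)$ is $j$-good. By Lemma~\ref{lem:guarded}(1), there are a countable model $N$ containing all these objects and $C\le r_0$ such that $(A,C)$ is $N$-generic, where $A:=A_{N\cap\w_1}$. Fix $m$ with $A\sm m\sub B_0$.

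A \emph{state} is a triple $(T,Z,(u,B))\in N$ such that
\begin{itemize}
\item $T\le T^*$, $[C]\sub Z$, and $A$ satisfies the Mathias condition $(u,B)$;
\item $(T,Z,(u\cup B)\sm m)$ is $j$-good.
\end{itemize}
For example, $(T^\emptyset,[r_0],(A\cap m,B_0\sm m))$ is a state.

Fix a state $(T,Z,(u,B))$ and $l\in\w$. Let $\cE$ consist of the patterns $((u',B'),D)$ such that $|u'|>|u|$ and there is a tree $T'$ satisfying the following.
\begin{itemize}
\item[(i)] $T'\le T_t$ for an immediate successor $t$ of the stem of $T$ whose last term exceeds $l$.
\item[(ii)] $T'$ forces $Z\sub\dot F^j(n)$ for all $n\in u'\sm m$.
\item[(iii)] $(T',[D],B')$ is $j$-good.
\end{itemize}
Then $\cE\in N$ is dense below $((u,B),r^*)$. Indeed, given a pattern there, first lengthen $u'$. Since $u'\sub u\cup B$, the definition of a state gives a tree satisfying (i) and (ii). By the choice of $T^*$ and $r^*$, we can shrink this tree, the grid and $B'$ to get (iii).

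By Lemma~\ref{lem:local}, the pair $(A,C)$ realizes some $((u',B'),D)\in\cE\cap N$, and we may take its witness $T'$ in $N$. By (ii) and (iii), the triple $(T',Z\cap[D],(u',B'))$ is a state.

Repeating this step for larger and larger $l$, we get states $(T^\rho,Z^\rho,(u^\rho,B^\rho))$ for $\rho\in\w^{<\w}$, starting with the state displayed above, with the following properties. The trees $T^{\rho^\frown i}\le T^\rho$, $i\in\w$, have stems passing through distinct immediate successors of the stem of $T^\rho$. The set $u^\rho$ is an initial segment of $A$ of size at least $|\rho|$. Finally, $T^\rho$ forces $[C]\sub\dot F^j(n)$ for all $n\in u^\rho\sm m$.

Let $T^\infty$ consist of the initial segments of all these stems. It is a Miller tree below $\bar T$. Its restriction to the stem of $T^\rho$ is contained in $T^\rho$, and these restrictions, for $\rho$ of any fixed length, are predense below $T^\infty$. So $T^\infty$ forces $[C]\sub\dot F^j(n)$ for all $n\in A\sm m$. As $A\in\cU$, it forces that $C\le r$ is homogeneous for $\dot F$.
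\end{proof}

\begin{lem}\label{lem:stepL}
Consider a $\J$-iteration and a limit ordinal $\delta\le\w_2$. If $\IP_\alpha$ forces $(\star)$ for all $\alpha<\delta$, then $\IP_\delta$ forces $(\star)$.
\end{lem}

\begin{proof}
If $\delta$ has uncountable cofinality, then every $k$-sequence in $V[G_\delta]$ appears at an earlier stage, and homogeneity is absolute. So let $\delta$ have countable cofinality. Fix $\bar p\in\IP_\delta$, $r\in\J^k$ and a $\IP_\delta$-name $\dot F$ for a $k$-sequence.

Let $\alpha<\delta$, $p\in\IP_\delta$, and let a closed set $Z\sub(2^\w)^k$ and $B\sub\w$ be in $V$. Call $(p,Z,B)$ \emph{$j$-good at $\alpha$} if $p\uhr\alpha$ forces the following statement:
\begin{quote}
for every finite $v\sub B$ there is $p'\le p$ in $\IP_\delta/\Gamma_\alpha$ which forces, in $\IP_\delta$ over $V$, that $Z\sub\dot F^j(n)$ for all $n\in v$.
\end{quote}
A triple which is $j$-good at $\alpha'$ is $j$-good at every $\alpha\le\alpha'$, because any $G_\alpha\ni p\uhr\alpha$ extends to some $G_{\alpha'}\ni p\uhr\alpha'$. Order the pairs $(p,\alpha)$ by letting $(p',\alpha')\le(p,\alpha)$ if $p'\le p$ and $\alpha'\geq\alpha$. Let $\cG_j(p,\alpha)$ consist of the $k$-grids $D$ such that $(p',[D],B)$ is $j$-good at $\alpha$ for some $p'\le p$ and $B\in\cB$. Then (a) of Lemma~\ref{lem:dichotomy} holds.

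To check (b) for $(p,\alpha)$, pass to $V[G_\alpha]$ with $p\uhr\alpha\in G_\alpha$. Choose a decreasing sequence in $\IP_\delta/G_\alpha$ below $p$ whose $n$th term decides $\dot F(n)$ to be $H(n)$. By $(\star)$ in $V[G_\alpha]$, the given grid has a refinement with all cells homogeneous for $H$. Give color $j$ to the $j$-homogeneous cells. If all cells of a grid $D$ have color $j$, then the quoted statement is true for $Z=[D]$ and some $B\in\cB$. Some $s\le p\uhr\alpha$ in $G_\alpha$ forces it, and then $s^\frown p\uhr[\alpha,\delta)$ witnesses $D\in\cG_j(p,\alpha)$. The refinement and its coloring belong to $V$, so (b) holds in $V$.

Lemma~\ref{lem:dichotomy} gives $p^*\le\bar p$, $\alpha_0<\delta$, $r^*\le r$ and $j$ such that
\begin{equation}\label{eq:dense}
\cG_j(p,\alpha)\text{ is dense below }r^*\text{ whenever }p\le p^*\text{ and }\alpha_0\le\alpha<\delta.
\end{equation}
Choose $p_0\le p^*$, $r_0\le r^*$ and $B_0\in\cB$ such that $(p_0,[r_0],B_0)$ is $j$-good at $\alpha_0$. Let $\alpha_0<\alpha_1<\cdots$ be cofinal in $\delta$. Take a suitable model $M$ containing the iteration and all these objects, and use the notation introduced before Lemma~\ref{lem:iteration}. Let $C\le r_0$ be a box made of roots from $\cR_\delta$. It avoids $Y_\alpha$ for all $\alpha\in M\cap\delta$. Put $A:=A_\nu$, and fix $m$ with $A\sm m\sub B_0$.

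An \emph{$l$-state} is a triple $(p,Z,(u,B))\in M$ such that
\begin{itemize}
\item $p\le p^*$, $[C]\sub Z$, and $A$ satisfies the Mathias condition $(u,B)$;
\item $(p,Z,(u\cup B)\sm m)$ is $j$-good at $\alpha_l$.
\end{itemize}
We choose faithful conditions $q_l\in\IP_{\alpha_l}$ with $q_{l+1}\uhr\alpha_l=q_l$, and $\IP_{\alpha_l}$-names for $l$-states, so that $q_l$ forces the first coordinate $\dot p_l$ of the $l$-state to be in $\IP_\delta/\Gamma_{\alpha_l}$. Begin with the $0$-state $(p_0,[r_0],(A\cap m,B_0\sm m))$ and a faithful $q_0\le p_0\uhr\alpha_0$.

Work in $V[G_{\alpha_l}]$, where $q_l\in G_{\alpha_l}$, and let $(p_l,Z,(u,B))$ be the $l$-state. Let $\cE$ consist of the patterns $((u',B'),D)$ such that $|u'|>|u|$ and there is $p'$ satisfying the following.
\begin{itemize}
\item[(i)] $p'\le p_l$ and $p'\in\IP_\delta/G_{\alpha_l}$.
\item[(ii)] $p'$ forces $Z\sub\dot F^j(n)$ for all $n\in u'\sm m$.
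\item[(iii)] $(p',[D],B')$ is $j$-good at $\alpha_{l+1}$.
\end{itemize}
Then $\cE\in M[G_{\alpha_l}]$ is dense below $((u,B),r^*)$. Indeed, given a pattern $((u',B'),D)$ there, first lengthen $u'$. The definition of an $l$-state gives $p''$ satisfying (i) and (ii). By~\eqref{eq:dense}, the conditions $p'$ which satisfy (iii) for some refinement of $D$ and some member of $\cB$ form a set in $V$ which is dense below $p''$. So one of them lies below $p''$ in $\IP_\delta/G_{\alpha_l}$, and it remains to shrink $D$ and $B'$ accordingly.

Since $q_l$ is faithful, Lemma~\ref{lem:local} shows that $(A,C)$ realizes some $((u',B'),D)\in\cE\cap M$, with a witness $p_{l+1}\in M$. By (ii) and (iii), the triple $(p_{l+1},Z\cap[D],(u',B'))$ is an $(l+1)$-state. Take a name for it, and obtain $q_{l+1}$ from Lemma~\ref{lem:iteration}, applied to $q_l$ and $\dot p_{l+1}\uhr\alpha_{l+1}$.

The condition $\bigcup_lq_l$ forces $\dot p_l\in\Gamma_\delta$ for all $l$. So it forces $\bar p\in\Gamma_\delta$ and, by (ii), that $[C]\sub\dot F^j(n)$ for all $n\in A\sm m$. Thus it forces that $C\le r$ is homogeneous for $\dot F$.
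\end{proof}

The last ingredient is due to Blass~\cite{Bla89}; for this formulation see \cite[Remark~4.10]{HSZ}.

\begin{fact}\label{fact:g}
Consider, over a model of CH, a countable support iteration of length $\w_2$ of proper posets of size at most $\w_1$. If the iterand is the Miller forcing at stationarily many stages of cofinality $\w_1$, then $\fg=\w_2$ in the extension.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Iterate with countable supports, using $\J$ at the successor stages and the Miller forcing at all other stages. By induction on the stage, the proof of Theorem~\ref{thm:iteration} shows that CH holds in the intermediate models. So the iterands have size $\w_1$, and this is a $\J$-iteration. By Theorem~\ref{thm:iteration}, the iterands are proper and (1) holds.

By (J3) and Lemmas~\ref{lem:stepJ}, \ref{lem:stepM} and~\ref{lem:stepL}, the statement $(\star)$ holds in $V[G_\alpha]$ for all $\alpha\le\w_2$. Hence the $\sub^*$-decreasing sequence $\la A_\nu:\nu<\w_1\ra$ generates an ultrafilter, necessarily a $P$-point, both in $V$ and in $V[G_{\w_2}]$. A Cohen, random or dominating real would yield a set which splits every infinite subset of $\w$ from $V$. This proves (2) and $\fu=\w_1$. Fact~\ref{fact:g} completes the proof of (3).
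\end{proof}

\section{$\gamma$-spaces in models with the Sacks property}

In this section we prove Theorem~\ref{thm:sacks}.

\begin{lem}\label{lem:nulladd}
In an $\w^\w$-bounding extension of $V$, every set $X$ of reals which are $\J$-generic over $V$ is null-additive.
\end{lem}

\begin{proof}
By a theorem of Shelah (\cite{She}, see \cite[Theorem~2.7.18]{BJ}), it suffices to find, for every increasing $h\in\w^\w$, sets $H_m\sub2^{[h(m),h(m+1))}$ with $|H_m|\le m$ such that each $x\in X$ satisfies $x\uhr[h(m),h(m+1))\in H_m$ for all but finitely many $m$. Take $f\in V$ with $f(n)\geq h((n+2)^2)$ for all $n$. By (J2), the set $X$ is covered by countably many $f$-thin sets $P_0,P_1,\dots$. If $(n+1)^2\le m<(n+2)^2$, let $H_m$ consist of the restrictions to $[h(m),h(m+1))$ of the points of $P_0\cup\dots\cup P_n$. Then $|H_m|\le(n+1)^2\le m$.
\end{proof}

Let $\IQ$ be the countable support product of $\lambda$ copies of $\J$, and let $x_\beta$, $\beta<\lambda$, be its generic reals.

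\begin{lem}\label{lem:product}
The poset $\IQ$ is proper, has the Sacks property, and forces that $\{x_\beta:\beta<\lambda\}$ is guarded.
\end{lem}

\begin{proof}
Let $M\ni\IQ$ be suitable, $\nu:=M\cap\w_1$, and $p\in\IQ\cap M$. Enumerate $M\cap\lambda$ without repetitions as $\beta_n$, $n\in\w$. List as $\cO_n$ the open dense subsets of $\IQ$ in $M$. List as $(C^n,\dot\cE_n)$ all pairs consisting of a $\nu$-box and a name in $M$ for an open dense set of patterns of the same dimension. We choose distinct $\nu$-roots $R_n$ and conditions $p_n\in M$ on the coordinates $\lambda\sm\{\beta_i:i<n\}$, starting with $p_0:=p$. Cells of $(n+1)$-grids are regarded as conditions on the coordinates $\beta_0,\dots,\beta_n$.

Given $p_n$, choose a new root $R_n\sub p_n(\beta_n)$, and let $p_n^-$ be $p_n$ without the coordinate $\beta_n$. Consider the $(n+1)$-grids $E$ with pairwise disjoint entries for which there is $p'\le p_n^-$ such that $c\cup p'\in\cO_n$ for all cells $c$ of $E$. Treating the cells one by one, we see that these grids are dense. By (J5), there are such $E,p'\in M$ with $\prod_{i\le n}R_i\sub[E]$.

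For $i\le n$, let $R_i'$ be $R_i$ with the coordinates of $C^n$ removed. If some $R_i'$ is empty, put $p_{n+1}:=p'$. Otherwise $(C^n)^\frown\la R'_0,\dots,R'_n\ra$ is a $\nu$-box. Consider the patterns $(w,D^\frown E')$, where $E'$ consists of the last $n+1$ rows, for which there is $p''\le p'$ such that $c\cup p''$ forces $(w,D)\in\dot\cE_n$ for all cells $c$ of $E'$. They are dense for the same reason. By (J5), one of them lies in $M$ and is realized by $A_\nu$ and this box. Let $p_{n+1}\in M$ be its witness $p''$.

Define $q\le p$ by $q(\beta_n):=R_n$ for $n\in\w$, and $q(\beta):=2^\w$ for $\beta\notin M$. It extends every $p_n$ on the domain of $p_n$. By the first half of each step, $q$ is $(M,\IQ)$-generic. By the second half, it forces that $Y:=\{x_{\beta_n}:n\in\w\}$ witnesses that the extension of $M$ guards $\{x_\beta:\beta<\lambda\}$. Indeed, if $C^n$ avoids $Y$, then $x_{\beta_i}\in R_i'$ for all $i\le n$, so some cell of $E'$ belongs to the generic filter.

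Finally, let $\dot f\in M$ be a name for an element of $\w^\w$. The grids $E$ have disjoint entries. Hence there is an increasing $g\in\w^\w$ such that, below $q$, the value $\dot f(m)$ is determined by $\la x_{\beta_n}\uhr g(m):n\in\w\ra$. By (J1) and (J2), there are $g$-thin sets $Q_n\le R_n$ in $\J$ such that all points of $Q_n$ agree below $g(n)$. Replacing each $R_n$ with $Q_n$, we get a condition which leaves at most $(m+1)^m$ possible values for $\dot f(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sacks}]
By CH and the $\Delta$-system lemma, $\IQ$ is $\w_2$-cc. Since it is proper, it preserves cardinals, every real in the extension is added by countably many coordinates, and $\fc=\lambda$. For every countable $a\sub\lambda$ in $V$ and every $P\in\J$ there is $\beta\notin a$ with $x_\beta\in P$. This real is $\J$-generic over the model given by the coordinates in $a$. By Lemmas~\ref{lem:gamma}, \ref{lem:nulladd} and~\ref{lem:product}, the set $\{x_\beta:\beta<\lambda\}$ is as required.

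For the last assertion use the $\J$-iteration with $S=\w_2$. By Theorem~\ref{thm:iteration} and Lemmas~\ref{lem:guarded}(2) and~\ref{lem:nulladd}, it remains to check the Sacks property. It is preserved by countable support iterations of proper posets \cite[Section~6.3]{BJ}. So assume that $\IP_\alpha$ has it, and let $\dot f\in V[G_\alpha]$ be a $\J$-name for an element of $\w^\w$. By Lemma~\ref{lem:guarded}(3), there are densely many $C\in\J$ for which some $g\in\w^\w$ has the property that, below $C$, the value $\dot f(n)$ is determined by $x_\alpha\uhr g(n)$. Since $\IP_\alpha$ is $\w^\w$-bounding, we may take $g\in V$. A $g$-thin condition below $C$ leaves at most $n+1$ possible values for $\dot f(n)$.
\end{proof}

\section{Comments and open questions}\label{sec:comments}

\subsection*{Hurewicz and Rothberger spaces in two known models}

Two further questions from~\cite{HSZ} have short answers. The first one is \cite[Problem~6.5]{HSZ}.

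\begin{prop}
In the Miller model there is a totally imperfect Hurewicz space which is not Lebesgue null, and hence not Rothberger.
\end{prop}

\begin{proof}
Let $\IP$ be the Miller iteration. Using CH in the ground model, take a set $X$ of outer measure one which meets every null set in a countable set. The poset $\IP$ preserves outer measure \cite[Sections~6.3 and~7.3]{BJ} and satisfies $(\dagger)$ \cite[Theorem~2.5]{HSZ}. In the extension $X$ is not null, and it is totally imperfect because $|X|<\fc$. By \cite[Theorem~5.7]{JMSS}, it is Hurewicz provided that every $G_\delta$-set containing $X$ contains a $\sigma$-compact superset of $X$.

Let $\dot O_n$, $n\in\w$, be names for open supersets of $X$, and let $M\prec H(\theta)$ be countable and contain them, $\IP$, and a given condition. Take compact sets $K_i$, $i\in\w$, of reals random over $M$, whose union has measure one. Fix $n,i\in\w$ and $p\in\IP\cap M$. The set $\dot O_n$ is forced to have measure one. So $M$ contains a decreasing sequence of conditions $p_l\le p$ and a sequence of clopen sets $U_l$ of measure greater than $1-2^{-l}$ such that $p_l$ forces $U_l\sub\dot O_n$. The sets $U_l$ cover $K_i$. By compactness, some $p_l$ forces $K_i\sub\dot O_n$. Call it $\varphi_{n,i}(p)$.

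By $(\dagger)$, some extension of the given condition forces $\bigcup_iK_i\sub\bigcap_n\dot O_n$. It remains to note that $X\sm\bigcup_iK_i$ is countable.
\end{proof}

Next, \cite[Problem~6.7]{HSZ} asks for a Rothberger space which is not Hurewicz in a model of Bartoszy\'nski and Shelah, which is an $\w^\w$-bounding extension of a model of CH. In every such extension a ground model Luzin set $L$ is an example. Indeed, fix a countable dense $D\sub L$ in the ground model. Every open set containing $D$ contains a ground model open set containing $D$. So $L$ remains concentrated on $D$, and therefore Rothberger. In the ground model $L$ has an unbounded continuous image in $\w^\w$, and this image remains unbounded. So $L$ is not Hurewicz.

\subsection*{On the role of the poset $\J$}

By \cite[Theorem~3.3]{HSZ}, iterations of posets satisfying $(\dagger)$ produce no universally meager sets of size $\w_2$. Theorem~\ref{thm:iteration} shows that inserting a single ccc poset cofinally often changes this. By Theorem~\ref{thm:sacks}, in that result $(\dagger)$ cannot be replaced with the Sacks property. Likewise, in \cite[Corollary~3.6]{GJS} ``strongly $\w^\w$-bounding'' cannot be weakened to ``$\w^\w$-bounding''. Our poset is built by transfinite recursion, and we do not know whether this is necessary.

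\begin{prob}
Can a countable support iteration of Suslin proper posets over a model of CH produce a Rothberger space of size $\w_2$ without adding Cohen reals?
\end{prob}

Our results also leave open the following special case, mentioned in \cite[Problem~6.3]{HSZ}.

\begin{prob}
Is there a totally imperfect Hurewicz space of size $\w_2$ in the Blass--Shelah model of $\fu<\fg$ from~\cite{BSh}?
\end{prob}

\end{document}
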